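# Dense parametric instability in the saturable nonlinear Schrödinger equation with space- and time-dependent coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the stability of a modulated localized wave in a saturable medium depends on the modulation frequency. Recent simulations with an anti-Gaussian nonlinearity, started from variational profiles, found finitely many alternating stable and unstable regions. For the same nonlinearity coefficient, and a suitably matched trap and saturation, we construct exact solutions and prove that the alternation never ends. Under flying-bird and mixed modulations of any nonzero amplitude, the unstable frequencies form an open dense set, and at each of them the wave is also nonlinearly unstable. The linearly stable frequencies have positive measure but contain no interval. We obtain the high-frequency limit of the diagram explicitly. Static and seesaw modulations give nonlinear stability for all times.

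## I. Introduction

Similarity transformations produce breathing and moving solutions of nonlinear Schrödinger (NLS) equations with modulated coefficients. Belmonte-Beitia *et al.* [1] developed the method for cubic media, and it was extended to cubic-quintic [2] and saturable [3,4] ones. The stability of the resulting waves is usually tested numerically.

The closest work to ours is that of da Rocha, dos Santos and Cardoso [5]. They considered a saturable medium with an anti-Gaussian nonlinearity (see also [2,6]) and four modulations, called static, seesaw, flying-bird and mixed. For frequencies in $[0.1,10]$, their simulations showed instability only for the last two, and only at the larger of two amplitudes. In each of those cases they counted six stable regions.

In another setting, resonances of NLS waves have been reduced to Hill or Mathieu equations, both for the width of a trapped wave [7] and for Faraday patterns [8–10]. Rigorous results exist for weakly driven ground states coupled to radiation [11] and for linear waves in time-periodic potentials [12]. With infinitely many mode frequencies $\Omega_n$, the candidate resonances $2\Omega_n/\ell$ are evidently dense. This does not imply dense instability, because a Hill equation can have all but finitely many of its instability intervals closed.

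Here we prove dense instability for exact waves under the modulations of Ref. [5], with no smallness assumption on the amplitude (Theorem 1). The main step shows that an interval of stable frequencies would force the modulation to be an entire function of a rescaled time. We then prove nonlinear stability for the static and seesaw cases (Theorem 2), and nonlinear instability at every linearly unstable frequency (Theorem 3). We know of no earlier proof of such a diagram for a localized NLS wave.

Section II describes the model and Sec. III the exact solution. Section IV separates the linearized problem. The stability diagram is derived in Sec. V and the nonlinear results in Sec. VI. Section VII concludes.

## II. Theoretical model

We study

$$
i\psi_t=-\tfrac12\psi_{xx}+V(x,t)\psi+\frac{g(x,t)|\psi|^2\psi}{1+\gamma(x,t)|\psi|^2}. \tag{1}
$$

Let $\xi=\alpha(t)x+\beta(t)$, with $\alpha>0$ and $\beta$ smooth. We take

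$$
g=\alpha^2\hat g(\xi),\quad \gamma=\alpha^{-1}\hat\gamma(\xi),\quad
\hat g=e^{\xi^2/b^2},\quad \hat\gamma=\Gamma e^{\nu\xi^2/b^2}, \tag{2}
$$

where $b,\Gamma>0$ and $0<\nu\le1$. The coefficient $g$ is that of Ref. [5], and $\nu=1/3$ gives its saturation profile.

We depart from the construction of Ref. [5] for two reasons. First, its amplitude $\rho\propto\alpha^{1/3}e^{-\xi^2/6b^2}$ has $\int\rho^2dx\propto\alpha^{-1/3}$, which violates the continuity equation when $\alpha$ varies. The required power is $\alpha^{1/2}$. The relation $\gamma=\Gamma\rho^{-2}$ used there then gives the factor $\alpha^{-1}$ in Eq. (2).

Second, its sech profile is meant to approximate a localized solution of

$$
E\Phi=-\tfrac12\Phi''+\frac{G|\Phi|^2\Phi}{1+\Gamma|\Phi|^2},\qquad G>0,
$$

and no nonzero solution of this equation decays at both infinities. For $E\le0$, the function $|\Phi|^2$ is convex. For $E>0$, the first integral of a decaying solution gives $\frac12|\Phi'|^2+E|\Phi|^2=O(|\Phi|^4)$, which fails wherever $\Phi$ is small and nonzero.

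We therefore use the standard lens transformation [13],

$$
\psi=\alpha^{1/2}e^{i\eta}u(\xi,\tau),\qquad \tau=\int_0^t\alpha^2dt',\qquad
\eta=-\frac{\alpha_t}{2\alpha}x^2-\frac{\beta_t}{\alpha}x, \tag{3}
$$

which preserves the $L^2$ norm. We write the potential as

$$
V=\Big(\frac{\alpha_{tt}}{2\alpha}-\frac{\alpha_t^2}{\alpha^2}\Big)x^2
+\Big(\frac{\beta_{tt}}{\alpha}-\frac{2\alpha_t\beta_t}{\alpha^2}\Big)x
-\frac{\beta_t^2}{2\alpha^2}+\alpha^2U(\xi)-\alpha^3A^2m(\xi). \tag{4}
$$

The first three terms equal $-\eta_t-\eta_x^2/2$. Since $\xi_t=-\alpha\eta_x$ and $\eta_{xx}=-\alpha_t/\alpha$, Eq. (1) becomes

$$
iu_\tau=Hu+\alpha\Big[\frac{\hat g|u|^2}{1+\hat\gamma|u|^2}-A^2m\Big]u,\qquad
H=-\tfrac12\partial_\xi^2+U. \tag{5}
$$

The constant $A$ and the functions $U,m$ are chosen next. Throughout, $c$ and $C$ denote positive constants, $\|\cdot\|$ is the $L^2$ norm, and $a(\xi)=\arctan\xi$.

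## III. Exact Solution

Fix $A>0$ with $4\Gamma A^2<1$, and set

$$
m=\frac{2}{1+\sqrt{1-4\Gamma A^2e^{-(1-\nu)\xi^2/b^2}}},\qquad
R=A\,m\,e^{-\xi^2/2b^2},\qquad U=\frac{R''}{2R}. \tag{6}
$$

Then $1<m<2$, and

$$
1+\hat\gamma R^2=m,\qquad \hat gR^2=A^2m^2,\qquad HR=0. \tag{7}
$$

Thus $u=R$ solves Eq. (5), and

$$
\psi_0=\alpha^{1/2}e^{i\eta}R(\xi) \tag{8}
$$

solves Eq. (1) exactly for every $\alpha$ and $\beta$.

Explicitly,

$$
U=\frac{\xi^2}{2b^4}-\frac1{2b^2}+U_1,\qquad U_1=\frac{m''}{2m}-\frac{\xi m'}{b^2m},
$$

where $U_1$ and its derivatives decay rapidly. The trap is therefore quadratic up to a bounded term, and it lacks the exponentially growing term of Ref. [5]. For $\nu=1$ it is exactly quadratic and $R$ is Gaussian.

The operator $H$ has simple eigenvalues $0=\lambda_0<\lambda_1<\cdots$ and real orthonormal eigenfunctions $e_n$, with $e_0\propto R$. We need the known asymptotics [14]

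$$
\lambda_n=n/b^2+O(n^{-1/2}). \tag{9}
$$

For completeness, let $e$ be a normalized eigenfunction with large eigenvalue $\lambda$ for the potential $U^s=U-sU_1$, $0\le s\le1$. Multiplying its equation by $2ae'+a'e$, and then by $a'e$, gives

$$
\int a'e'^2=\int\Big(a\,\partial_\xi U^s+\frac{a'''}4\Big)e^2\le C\sqrt\lambda,
\qquad \lambda\int a'e^2\le\frac12\int a'e'^2+C.
$$

Since $|U_1|\le Ca'$, we get $|d\lambda/ds|=|\int U_1e^2|\le C\lambda^{-1/2}$, and Eq. (9) follows.

The function $e^{-(1/2-\nu/8)\xi^2/b^2}$ is a supersolution of $H-\lambda_n$ for large $|\xi|$. The comparison principle therefore gives

$$
|e_n|\le C_n\,R\,e^{\nu\xi^2/8b^2}. \tag{10}
$$

## IV. Linear Stability Analysis

Put $u=R+w$. The profile (6) was chosen so that $\hat gR^2/(1+\hat\gamma R^2)^2=A^2$ is independent of $\xi$. The linearization of Eq. (5) is consequently

$$
iw_\tau=Hw+2\kappa\operatorname{Re}w,\qquad \kappa=A^2\alpha .
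$$

With $w=\sum z_ne_n$ and $z_n=p_n+iq_n$, it separates exactly:

$$
\partial_\tau p_n=\lambda_nq_n,\qquad \partial_\tau q_n=-(\lambda_n+2\kappa)p_n. \tag{11}
$$

The mode $n=0$ describes a change of norm and a drift of the global phase.

Now let $\alpha(t)=\alpha_0(\omega t)$, where $\alpha_0$ is a positive, nonconstant, $2\pi$-periodic trigonometric polynomial. Let $c_0$ be the mean of $\alpha_0^2$, and define

$$
\theta(s)=\frac1{c_0}\int_0^s\alpha_0^2,\qquad T=\frac{c_0}{\omega}.
$$

Then $\tau=T\theta(\omega t)$. As a function of $\theta$, the coefficient $\kappa$ is smooth, $2\pi$-periodic and independent of $\omega$. It is determined by

$$
\kappa(\theta(s))=A^2\alpha_0(s). \tag{12}
$$

We write $\hat\kappa_\ell=(2\pi)^{-1}\int_0^{2\pi}\kappa e^{-i\ell\theta}d\theta$, and a bar denotes the mean over $\theta$.

Let $\mu_n\ge0$ be the Floquet growth rate of Eq. (11) in the time $\tau$. Since $\partial_\tau|z_n|^2\le2\kappa|z_n|^2$, we have $\mu_*:=\sup_n\mu_n\le\max\kappa$. The unstable and spectrally stable sets are

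$$
\mathcal U=\{\omega>0:\mu_*>0\},\qquad \mathcal S=(0,\infty)\setminus\mathcal U .
$$

For $n\ge1$, put $\Omega_n=\sqrt{\lambda_n(\lambda_n+2\kappa)}$. The Liouville substitution $y=\int_0^\theta\Omega_n/\bar\Omega_n$, $X=\Omega_n^{1/2}p_n$, turns Eq. (11) into the $2\pi$-periodic Hill equation

$$
-X_{yy}+Q_nX=K^2X,\qquad K=\frac{c_0\bar\Omega_n}{\omega},\qquad
Q_n=\frac{(\Omega_n^{1/2})_{yy}}{\Omega_n^{1/2}}. \tag{13}
$$

Expansion in $1/\lambda_n$ gives

$$
\bar\Omega_n=\lambda_n+\bar\kappa+O(n^{-1}),\qquad
Q_n(y)=\frac{\kappa''(y)}{2\lambda_n}+O(n^{-2}). \tag{14}
$$

In particular, $\epsilon:=\sup_n n\|Q_n\|_\infty$ is finite.

By classical Hill theory [15], Eq. (13) has an exponentially growing solution exactly when $K^2$ lies below the lowest periodic eigenvalue or in a gap $(E^-_{n\ell},E^+_{n\ell})$, $\ell\ge1$. The gap edges are periodic eigenvalues for even $\ell$ and antiperiodic ones for odd $\ell$. They lie strictly above the lowest periodic eigenvalue. Here that eigenvalue is zero, because $\Omega_n^{1/2}$ is a positive periodic solution for $K=0$. The min-max principle gives

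$$
|E^\pm_{n\ell}-\ell^2/4|\le\epsilon/n. \tag{15}
$$

Hence $\mathcal U$ is the union of the *windows*

$$
J_{n\ell}=\{\omega:E^-_{n\ell}<K^2<E^+_{n\ell}\}.
$$

Each is a bounded open interval, possibly empty.

## V. Analytical Results

**Static Potential** – For $\alpha=1$ and $\beta=0$, each mode conserves $(\lambda_n+2A^2)p_n^2+\lambda_nq_n^2$. The wave is linearly stable modulo its phase.

**Seesaw Potential** – Here $\alpha=1$ and $\beta=-\sin\omega t$. Since $\beta$ does not appear in Eq. (5), this case is equivalent to the static one at every frequency.

**Flying-Bird Potential** – Here $\alpha_0(s)=1+\sigma\sin s$, with $0<\sigma<1$, and $\beta=0$. This case is covered by the following theorem.

**Theorem 1.** *Let $\alpha_0$ be any positive nonconstant trigonometric polynomial.*

*(a) The set $\mathcal U$ is open and dense in $(0,\infty)$.*

*(b) Its Lebesgue measure satisfies $|\mathcal U\cap(0,\omega_1)|\le C\omega_1^2$, so $\mathcal S$ has positive measure. For $\alpha_0=1+\sigma\sin s$ with $\sigma$ small, also $|\mathcal U\cap(0,\omega_1)|\le C\sigma\omega_1$, with $C$ independent of $\sigma$ and $\omega_1$.*

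*(c) For almost every $\omega\in\mathcal S$ there is $C$ such that $|z_n(\tau)|\le C|z_n(0)|$ for all $n\ge1$ and all $\tau$.*

*(d) Write $\omega=2c_0(j+f)/b^2$, with $j$ an integer and $f\in[0,1]$. As $j\to\infty$, the set of unstable values of $f$ converges in measure to*

$$
\bigcup_{\ell\ge1}\big\{f\in[0,1]:\operatorname{dist}(\ell f-b^2\bar\kappa,\mathbb Z)<b^2|\hat\kappa_\ell|\big\}. \tag{16}
$$

*If $b^2|\hat\kappa_1|>1/2$, every sufficiently large frequency is unstable.*

*Proof of (a).* Openness was shown above. Suppose that every $T$ in an interval $[T_1,T_2]$, with $0<T_1<T_2$, is spectrally stable. We show that $\kappa$ is then an entire function.

Put $k=T\lambda_n$ and $z_\pm=p_n\pm iq_n$. Equation (11) becomes

$$
\partial_\theta z_\pm=\mp i(k+T\kappa)z_\pm\mp iT\kappa z_\mp. \tag{17}
$$

We now regard $k$ and $T$ as independent complex parameters. The monodromy matrix $M(k,T)$ of Eq. (17) is entire and has determinant one. For real parameters, $M_{22}=M_{11}^*$ and $M_{21}=M_{12}^*$.

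Fix $r>T_2$. For a large integer $\ell$, let

$$
k=\ell/2-T\bar\kappa+h,\qquad |T|\le r,\quad |h|\le1/4.
$$

Set $\phi=h\theta+T\int_0^\theta(\kappa-\bar\kappa)$ and $z_\pm=e^{\mp i(\ell\theta/2+\phi)}v_\pm$. Then

$$
\partial_\theta v_\pm=\mp iT\kappa\,e^{\pm2i\phi}e^{\pm i\ell\theta}v_\mp .
$$

On $[0,2\pi]$, both $v$ and $\partial_\theta v$ are bounded by $C_r|v(0)|$, uniformly in $\ell$. One integration by parts gives $|v(2\pi)-v(0)|\le C_r|v(0)|/\ell$. Hence

$$
M=(-1)^\ell\operatorname{diag}(e^{-2\pi ih},e^{2\pi ih})+O_r(1/\ell). \tag{18}
$$

Compare $(-1)^\ell(M_{22}-M_{11})/2i$ with $\sin2\pi h$ on $|h|=1/4$. By Rouché's theorem, the equation $M_{11}=M_{22}$ has exactly one root $h_\ell(T)$ in that disk, and it is simple. The root is therefore analytic in $T$. By uniqueness it is real for real $T$, and $h_\ell(0)=0$. Define

$$
k_\ell(T)=\ell/2-T\bar\kappa+h_\ell(T),\qquad B_\ell(T)=M_{12}(k_\ell(T),T).
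$$

For large $\ell$, Eq. (18) gives $|B_\ell|\le1$ on $|T|\le r$. Since $M_{12}(k,0)=0$ for all $k$, first-order perturbation of Eq. (17) gives

$$
B_\ell(0)=0,\qquad
|B_\ell'(0)|=\Big|\int_0^{2\pi}\kappa e^{i\ell\theta}d\theta\Big|=2\pi|\hat\kappa_\ell|. \tag{19}
$$

For real $T$ and $k=k_\ell(T)$, the entry $M_{11}=M_{22}$ is real. The condition $\det M=1$ then reads

$$
(\tfrac12\operatorname{tr}M)^2=1+|B_\ell(T)|^2 .
$$

Spectral stability thus forces $B_\ell(T)=0$ at every $T\in[T_1,T_2]$ where $k_\ell(T)/T$ equals some $\lambda_n$.

On this interval, $k_\ell(T)/T=\ell/(2T)+O(1)$. By Eq. (9) and the intermediate value theorem, there are at least $c_1\ell$ distinct such points for large $\ell$, where

$$
c_1=\tfrac14b^2(T_1^{-1}-T_2^{-1}).
$$

This constant does not depend on $r$. Jensen's inequality for $B_\ell(T)/T$, together with Eq. (19), now gives

$$
2\pi|\hat\kappa_\ell|\le r^{-1}(T_2/r)^{c_1\ell}
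$$

for all large $\ell$. Since $r$ is arbitrary, $|\hat\kappa_\ell|^{1/\ell}\to0$. As $\kappa$ is real, it extends to an entire function.

Equation (12) then holds for all complex $s$. Differentiating it gives

$$
\kappa'(\theta(s))\,\alpha_0(s)^2=c_0A^2\alpha_0'(s).
$$

A nonconstant real trigonometric polynomial has a complex zero, of some order $l\ge1$. There the left side vanishes to order at least $2l$, and the right side to order exactly $l-1$. This contradiction proves (a).

*Proof of (b).* Call a window regular if $\ell^2\ge8\epsilon$. In a regular window, Eq. (15) gives $\ell^2/8\le K^2\le3\ell^2/8$ and $|K-\ell/2|\le2\epsilon/(n\ell)$. Since $\bar\Omega_n$ is comparable to $n$,

$$
\omega\ge cn/\ell,\qquad
|\omega-2c_0\bar\Omega_n/\ell|\le C\epsilon/\ell^3 . \tag{20}
$$

For given $\ell$, at most $C\omega_1\ell$ regular windows meet $(0,\omega_1)$, and none does unless $\ell\ge c/\omega_1$. Their total length is at most

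$$
C\epsilon\,\omega_1\sum_{\ell\ge\max(1,c/\omega_1)}\ell^{-2}\le C\epsilon\min(\omega_1,\omega_1^2).
$$

In the other windows $K^2\le3\epsilon$, so $\omega\ge c/\sqrt\epsilon$. This proves the first bound for small $\omega_1$, and hence for all $\omega_1$ after enlarging $C$.

For $\alpha_0=1+\sigma\sin s$ with $\sigma\le1/2$, the constants in Eq. (20) are uniform in $\sigma$, and $\epsilon\le C\sigma$. When $\epsilon\le1/8$ all windows are regular, which gives the second bound.

*Proof of (c).* Fix $\omega$ and put $W=X+iX_y/K$. Then $|W-\lambda_n^{1/2}z_n|\le Cn^{-1}\lambda_n^{1/2}|z_n|$, and

$$
W_y=-iKW+i(Q_n/K)\operatorname{Re}W .
$$

The period map $\mathcal M_n$ is real-linear and preserves area. It differs from multiplication by $e^{-2\pi iK}$ by $O(n^{-2})$. Area preservation implies that it leaves invariant the quadratic form

$$
\operatorname{Im}(W^*\mathcal M_nW)=\big[-\sin2\pi K+O(n^{-2})\big]|W|^2 .
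$$

If $n$ is large and $|\sin2\pi K|\ge n^{-3/2}$, all powers of $\mathcal M_n$ therefore have norm at most 2.

In any compact interval, the values of $T$ with $|\sin(2\pi T\bar\Omega_n)|<n^{-3/2}$ have measure $O(n^{-3/2})$. By the Borel–Cantelli lemma, almost every $T$ avoids these sets for all large $n$. We also discard the countably many frequencies at which some $K^2$ is a gap edge. For the remaining $\omega\in\mathcal S$, each of the finitely many other modes lies inside a stability band and is bounded. Growth within one period is bounded uniformly in $n$, which proves (c).

*Proof of (d).* Fix $\ell$. First-order perturbation of the double eigenvalue $\ell^2/4$, using Eq. (14), gives

$$
E^\pm_{n\ell}=\frac{\ell^2}4\pm\frac{\ell^2|\hat\kappa_\ell|}{2\lambda_n}+O_\ell(n^{-2}).
$$

By Eqs. (9) and (14), the endpoints of $J_{n\ell}$ then satisfy

$$
\ell(j+f)=n+b^2\bar\kappa\pm b^2|\hat\kappa_\ell|+O_\ell(n^{-1/2}). \tag{21}
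$$

This proves convergence for the union over $\ell\le L$, for any fixed $L$.

For large $\ell$, Eq. (20) shows that at most $C\ell$ windows meet $0\le f\le1$, each of length at most $C\ell^{-3}$. The orders $\ell>L$ thus contribute $O(1/L)$, uniformly in $j$. Their contribution to Eq. (16) is at most $2b^2\sum_{\ell>L}|\hat\kappa_\ell|$. Letting $L\to\infty$ proves the convergence.

If $b^2|\hat\kappa_1|>1/2$, Eq. (21) shows that $J_{n,1}$ and $J_{n+1,1}$ overlap for all large $n$. ∎

For the flying-bird modulation, $\bar\kappa=A^2(2+3\sigma^2)/(2+\sigma^2)$ and $|\hat\kappa_1|=A^2[\sigma/2+O(\sigma^2)]$. To leading order in $\sigma$, the last condition in (d) is therefore $A^2b^2\sigma>1$.

**Mixed Potential** – Here $\alpha=1+\sigma\sin\omega t$ and $\beta=-\sin\omega t$. Again $\beta$ drops out of Eq. (5), so the diagram is exactly the flying-bird diagram.

## VI. Nonlinear Stability Analysis

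### A. Energy and solutions

Put $d=|u|^2-R^2$. By Eq. (7), the full equation for $w=u-R$ is

$$
iw_\tau=Hw+\alpha Nu,\qquad N(\xi,d)=\frac{\hat g\,d}{m(m+\hat\gamma d)}. \tag{22}
$$

Let $P(\xi,d)=\int_0^dN(\xi,s)\,ds\ge0$. Since $m+\hat\gamma d\ge1$, we have $0<N_d\le\hat g$ and $|N_{dd}|\le2\hat\gamma N_d$. Integration gives

$$
N^2\le2\hat gP,\qquad |N-N_d(\xi,0)d|\le2\hat\gamma P,\qquad P\le\tfrac12\hat gd^2. \tag{23}
$$

In particular, $R^2N^2\le CP$ and $P\le C(|w|^2+\hat g|w|^4)$.

We need two more elementary facts. The ratio $N/d$ decreases for $d>0$ and varies by at most a factor of two for $d\le0$, so $0\le Nd\le4P$. Also, $P$ is quadratic near $d=0$ and linear for large $d$, so on bounded sets of $\xi$,

$$
c(|u|-R)^2\le P\le C(|u|-R)^2 . \tag{24}
$$

For $\nu=1$, the ratio $P/R^2$ depends only on $|u|/R$, and Eq. (24) holds on the whole line.

Define

$$
\|w\|_\Sigma^2=\int\big(|w_\xi|^2+(1+\xi^2)|w|^2\big),\qquad \Pi=\int P,
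$$

$$
\mathcal E=\langle w,Hw\rangle+\alpha\Pi,\qquad Z=\mathcal E+\|w\|^2 .
$$

Then $Z$ is comparable to $\|w\|_\Sigma^2+\Pi$. We measure the initial perturbation by

$$
\delta^2=\|w(0)\|_\Sigma^2+\int\hat g|w(0)|^4<\infty,
$$

so that $Z(0)\le C\delta^2$.

To construct solutions, we solve Eq. (22) on $(-j,j)$ with $w(\pm j)=0$. We use smooth compactly supported data that converge to $w(0)$ in $\Sigma$ and in $L^4(\hat g\,d\xi)$. On a bounded interval the nonlinearity is smooth and globally Lipschitz. Standard semilinear theory [16] gives global solutions in $C(H^2\cap H_0^1)\cap C^1(L^2)$. They satisfy

$$
\mathcal E_\tau=\alpha_\tau\Pi,\qquad
\partial_\tau\|w\|^2=2\alpha\operatorname{Im}\int w^*NR,\qquad
Z_\tau\le C(\Pi+\|w\|^2). \tag{25}
$$

Extended by zero, they are bounded in $\Sigma$ on finite time intervals, with time derivatives bounded in $H^{-1}_{\rm loc}$. The embedding $\Sigma\subset L^2$ is compact. A subsequence therefore converges in $L^2$, locally uniformly in time, to a global distributional solution.

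Below, *solution* means any such limit. For $\nu=1$ the nonlinearity is globally Lipschitz on $L^2(\mathbb R)$, so this is the unique solution in $C(L^2)$. For $\nu<1$ we do not claim uniqueness, and the theorems hold for every such limit. Upper bounds on $\mathcal E$ and $Z$ pass to the limit by lower semicontinuity.

### B. Static and seesaw potentials

**Theorem 2.** *Let $\alpha=1$ and let $\beta$ be arbitrary. Every solution satisfies*

$$
\inf_\vartheta\|u(\tau)-e^{i\vartheta}R\|_\Sigma\le C\delta\qquad\text{for all }\tau\ge0,
$$

*with $C$ independent of $\beta$ and $\delta$.*

*Proof.* Equation (25) gives $\mathcal E\le C\delta^2$. Write $u=\zeta R+u_\perp$ with $u_\perp\perp R$. Since $\langle u_\perp,Hu_\perp\rangle=\langle w,Hw\rangle$ and $\lambda_1>0$, we have $\|u_\perp\|_\Sigma\le C\delta$. Moreover,

$$
\big||\zeta|-1\big|R\le\big||u|-R\big|+|u_\perp|.
$$

Taking the $L^2(-1,1)$ norm and using Eq. (24) gives $\big||\zeta|-1\big|\le C\delta$. Choose $\vartheta=\arg\zeta$. ∎

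The same proof applies to arbitrary $\alpha(t)$ if $g$ is replaced by $\alpha\hat g$, and $\alpha^3$ by $\alpha^2$ in Eq. (4), because Eq. (5) is then autonomous. The windows of Theorem 1 are thus caused by the time dependence of $g/\alpha$ at fixed $\xi$.

### C. Flying-bird and mixed potentials

**Theorem 3.** *Let $\alpha_0$ be as in Theorem 1 and let $\beta$ be arbitrary.*

*(a) If $\omega\in\mathcal U$, there are $\varepsilon_0,C>0$ and initial perturbations with arbitrarily small $\delta$ for which every solution satisfies*

$$
\inf_\vartheta\|\psi(t)-e^{i\vartheta}\psi_0(t)\|\ge\varepsilon_0
$$

*at some time $t\le C\ln(1/\delta)$.*

*(b) If $\omega\in\mathcal S$, then for every $\mu>0$ there are $\varepsilon_1,C>0$ such that every solution satisfies $\|u(\tau)-R\|_\Sigma\le C\delta e^{\mu\tau}$ as long as $\delta e^{\mu\tau}\le\varepsilon_1$.*

Thus $\mathcal U$ is exactly the set of frequencies at which small perturbations can escape in logarithmic time. The proof follows the bootstrap strategy of Guo and Strauss [17]. The unbounded coefficient $\hat g$ requires two estimates, which we prove first.

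**Lemma 1.** *For every $\mu>0$ there are $n_0$ and $C$ such that the coefficients $z_n=\langle e_n,w\rangle$ of any solution satisfy*

$$
Z(\tau)\le C\delta^2e^{\mu\tau}+C\int_0^\tau e^{\mu(\tau-s)}\sum_{n\le n_0}|z_n(s)|^2ds .
$$

*Proof.* It suffices to treat the Dirichlet approximations with constants independent of $j$. Let $I=\operatorname{Im}\int a\,w^*w_\xi$, so that $|I|\le CZ$. Equation (22) gives

$$
I_\tau=\operatorname{Re}\int(Hw+\alpha Nu)^*(2aw_\xi+a'w).
$$

The contribution of $H$ is

$$
\int\Big[a'|w_\xi|^2-\Big(\frac{a'''}4+aU'\Big)|w|^2\Big]
-\frac12\Big[a|w_\xi|^2\Big]_{-j}^{j}\le CZ,
$$

since the boundary contribution is nonpositive.

Using $d=2R\operatorname{Re}w+|w|^2$, the nonlinear contribution is $\alpha$ times

$$
\int N\big[(ad)_\xi-(2aR'+a'R)\operatorname{Re}w\big]
=\int a'(Nd-P)-\int a\,\partial_\xi P-\int N(2aR'+a'R)\operatorname{Re}w .
$$

Here $\partial_\xi P$ is taken at fixed $d$. The first and last integrals on the right are $O(Z)$, because $Nd\le4P$, $R^2N^2\le CP$ and $|R'|\le C(1+|\xi|)R$.

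At fixed $d$,

$$
\frac{\partial_\xi N}{N}=\frac{2\xi}{b^2}\Big(1-\frac{\nu\hat\gamma d}{m+\hat\gamma d}\Big)
-\frac{m'}m-\frac{m'}{m+\hat\gamma d}.
$$

The parenthesis is at least $1-\nu$, and the last two terms are bounded. Integrating in $d$ gives $a\,\partial_\xi P\ge[c(1-\nu)|\xi|-C]P$. Hence

$$
I_\tau\le CZ-c(1-\nu)\int|\xi|P .
$$

For small $\varrho>0$, the quantity $\tilde Z=Z+\varrho I$ lies between $Z/2$ and $2Z$. By Eq. (25),

$$
\tilde Z_\tau\le C\varrho Z+C\|w\|^2+\int\big[C-c\varrho(1-\nu)|\xi|\big]P
\le C\varrho Z+C_\varrho\|w\|^2 .
$$

For $\nu<1$, the last step holds because the bracket is negative outside a bounded set, on which Eq. (24) applies. For $\nu=1$, Eq. (24) applies everywhere.

Finally, $\|w\|^2\le\sum_{n\le n_0}|z_n|^2+Z/\lambda_{n_0}$. Choosing first $\varrho$ small and then $n_0$ large gives $\tilde Z_\tau\le\mu\tilde Z+C\sum_{n\le n_0}|z_n|^2$. Gronwall's inequality completes the proof. ∎

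**Lemma 2.** *Each coefficient $z_n$ of a solution satisfies Eq. (11) with a forcing term bounded by $C_nZ^{3/4}$.*

*Proof.* Since $R^2N_d(\xi,0)=A^2$, the nonlinear remainder is

$$
\mathcal R=Nu-2A^2\operatorname{Re}w
=Nw+R\,[N-N_d(\xi,0)d]+A^2|w|^2/R .
$$

Let $F=P+|w|^2$. Equation (23) and $\hat\gamma R^2<1$ give $R|\mathcal R|\le CF$.

Saturation gives a second bound. We have $|Nu|^2=N^2R^2+N^2d$, with $N\le\hat g/\hat\gamma$ and $0\le Nd\le4P$. Therefore $R|\mathcal R|\le Ce^{-\nu\xi^2/2b^2}F^{1/2}$. The geometric mean of the two bounds is

$$
R|\mathcal R|\le Ce^{-\nu\xi^2/4b^2}F^{3/4}.
$$

Equation (10) and Hölder's inequality now yield $\int|e_n\mathcal R|\le C_nZ^{3/4}$. This integrability also justifies testing Eq. (22) against $e_n$, by a cutoff and dominated convergence. ∎

*Proof of Theorem 3.* In case (a), choose $n_*\ge1$ with $\mu:=\mu_{n_*}>2\mu_*/3$. Take $w(0)$ to be a small real multiple of the initial value of the growing Floquet mode along $e_{n_*}$. By Eq. (10), $\delta$ is finite and comparable to its amplitude. In case (b), $\mu_*=0$, and we take any $\mu>0$ and any data.

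Let $n_0$ be given by Lemma 1, enlarged in case (a) so that $n_0\ge n_*$. Write $\mathbf z=(z_0,\dots,z_{n_0})$, and let $\mathbf z^{\rm lin}$ solve Eq. (11) with the same data. In both cases,

$$
|\mathbf z^{\rm lin}(\tau)|\le C_1\delta e^{\mu\tau}.
$$

The propagator of these finitely many modes is bounded by $Ce^{\mu'(\tau-s)}$, for a fixed $\mu'$ with $\mu_*<\mu'<3\mu/2$.

As long as $|\mathbf z|\le2C_1\delta e^{\mu\tau}$, Lemma 1 gives $Z\le C\delta^2e^{2\mu\tau}$. Lemma 2 and Duhamel's formula then give

$$
|\mathbf z-\mathbf z^{\rm lin}|\le C(\delta e^{\mu\tau})^{3/2}. \tag{26}
$$

For sufficiently small $\varepsilon_1$, this improves the assumed bound whenever $\delta e^{\mu\tau}\le\varepsilon_1$. By continuity, both estimates hold throughout that range. This proves (b).

In case (a), $|z^{\rm lin}_{n_*}|\ge c\delta e^{\mu\tau}$. At $\tau=\mu^{-1}\ln(\varepsilon_1/\delta)$, Eq. (26) gives

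$$
|z_{n_*}|\ge c\varepsilon_1-C\varepsilon_1^{3/2}=:\varepsilon_0,
$$

which is positive for small $\varepsilon_1$. Since $e_{n_*}\perp R$, we have $\|u-e^{i\vartheta}R\|\ge|z_{n_*}|$ for every $\vartheta$. The transformation (3) preserves this distance, and $t$ is comparable to $\tau$. ∎

## VII. Conclusion

We have constructed exact localized solutions of the saturable NLS equation with an anti-Gaussian nonlinearity and analyzed the four modulations of Ref. [5]. The static and seesaw waves are orbitally stable for all times. For the flying-bird and mixed waves, at every amplitude $0<\sigma<1$, every frequency interval contains a window of nonlinear instability. Linear stability survives on a nowhere dense set of positive measure, which fills most of the frequency axis for slow or weak modulation.

Our trap and the time factor in our saturation coefficient differ from those of Ref. [5], so we do not predict the particular boundaries reported there. Two questions remain open: nonlinear stability for all times at the frequencies of Theorem 1(c), and dense instability for profiles whose linearization does not separate.
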